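\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{propos}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\UU}{\mathrm U}
\newcommand{\UN}{\UU_q(\widehat{\sll}_N)}
\newcommand{\UNp}{\UU_q^{\prime}(\widehat{\sll}_N)}
\newcommand{\Ugl}{\UU_q(\widehat{\gl}_N)}
\newcommand{\tor}{\ddot{\UU}}
\newcommand{\Vt}{\widetilde V(\Lambda)}
\newcommand{\PP}{\mathcal P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
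\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A short construction of the quantum toroidal action]
{A short construction of the quantum toroidal action on integrable
modules of the quantum affine algebra of type $\gl_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takemura and Uglov showed that the quantum toroidal algebra of type $\sll_N$
acts on each irreducible integrable highest weight module of $\Ugl$. A short
direct proof is given. The action is written on periodic Gelfand--Tsetlin
patterns, the Serre relations are obtained without computation, and the module
is identified by one involution on lattice paths.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In this article we give a short proof of a theorem of Takemura and
Uglov \cite{TU} on the quantum toroidal algebra $\tor$ of type $\sll_N$,
$N\geq 3$. This algebra, which goes back to \cite{GKV,VV1}, receives two
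homomorphisms from $\UNp$. Through them a $\tor$-module acquires a
\emph{horizontal} and a \emph{vertical} action of $\UNp$.

Write $\Ugl=H\otimes\UN$, with $H$ a Heisenberg algebra. A dominant integral
weight $\Lambda$ of level $L$ determines the irreducible $\Ugl$-module
\[
\Vt=\KK[H_-]\otimes V(\Lambda),
\]
the product of the Fock module of $H$ and the irreducible $\UN$-module of
highest weight $\Lambda$. The main result of \cite{TU}, which is
Theorem~\ref{t:main} below, says that $\tor$ acts on $\Vt$ in such a way that
the horizontal action is the standard one on $V(\Lambda)$, the vertical action
has level zero, and the central element $\mathbf d$ equals $q^{1+2L/N}$. The
case $L=1$ is due to \cite{STU,VV2}.

Three routes to this theorem are known to us. The original one passes through
$q$-wedges and their normal ordering, level-rank duality, Cherednik's
representation of the toroidal Hecke algebra, the Schur duality of \cite{VV1},
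and a semi-infinite limit. The second is Miki's evaluation homomorphism from
$\tor$ to a completion of $\Ugl$ \cite{M}. A detailed proof by means of fused
currents is given in \cite{FJM}, in a form related to the above statement by
Miki's automorphism of $\tor$. The third uses the periodic Gelfand--Tsetlin
patterns of \cite{FFNR}. Tsymbaliuk \cite{Ts} constructs an action with generic
highest weight on the $K$-theory of affine Laumon spaces, by a computation of
the quadratic and cubic relations in the fixed point basis, and then specializes
the weight. The patterns that survive are counted by Tingley's crystal of
cylindric partitions \cite{Ti}. Recently Bershtein, Mukhin, Rybnikov and
Trufanov \cite[Theorem 5.6]{BMRT} extended the specialization to non-integral
dominant weights and identified the result with Miki's evaluation module.

Our proof is closest to the third route. The basis is that of \cite{FFNR}, and
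the matrix elements are in essence those of \cite{Ts}, that is, the
Gelfand--Tsetlin formulas made periodic. What we contribute is a shorter
argument, which works with the integral weight from the start and has three
steps.
\begin{enumerate}
\item Patterns are non-intersecting families of lattice paths on a cylinder.
Exchanging the tails of intersecting paths turns the Weyl--Kac formula for $\Vt$
into the sum over patterns.
\item The eigenvalue of each Cartan current is a product $P_iQ_i$, whose two
factors supply the matrix elements of the raising and the lowering operators.
The quadratic relations follow from one rule for the change of these factors.
\item Each matrix element of a toroidal Serre relation is a multiple of the same
matrix element of an ordinary Serre relation, and the latter vanishes by
integrability. No cubic identity has to be computed.
\end{enumerate}
Thus no generic module, specialization, crystal or evaluation homomorphism is
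needed. We quote only textbook facts: the finite-dimensional representations of
$\UU_q(\sll_2)$, the description of the affine Weyl group by permutations, and
complete reducibility and the character formula for $\UN$.

The individual devices have earlier sources. Tail exchange on a cylinder is the
method of Gessel and Krattenthaler \cite{GK}, after Lindstr\"om and
Gessel--Viennot; a related character formula was obtained from Brion's theorem in
\cite{FMa}. Splitting the currents according to the poles of the Cartan
eigenvalues is customary for thin modules, see \cite{Y} and, for $\tor$ with
generic parameters, \cite{FJMM,FrM}. That integrability implies the ordinary
Serre relations is Proposition~B.1 of \cite{KMPY}, which \cite{TU} apply to the
quantum affine actions on their Fock space.

Two matters are left aside. We do not reprove the level-rank duality and the
toroidal actions on the Fock space, which serve in \cite{TU} as intermediate
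steps. Nor do we compare the action below with the particular one built there;
such a comparison is proposed in \cite{Ts}, and the theorem does not require it.

Section~\ref{s:pre} fixes the notation. In Section~\ref{s:pat} we introduce the
pattern space and compute its character. In Section~\ref{s:act} we let $\tor$ act
on this space and deduce the theorem.

\section{Preliminaries}\label{s:pre}

\subsection{Preliminaries on the quantum affine algebra}\label{s:aff}

Let $N\geq 3$, $\KK=\mathbb Q(q^{1/2N})$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. We
denote by $a_{ij}$, $\alpha_i$, $h_i$, $\delta$, $\rho$ the Cartan matrix, the
simple roots, the simple coroots, the null root and the sum of the fundamental
weights of $\widehat{\sll}_N$. Indices of these objects, and of the generators
below, are read modulo $N$. The algebra $\UNp$ is generated by $E_i$, $F_i$ and
commuting invertible $K_i$, subject to
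\begin{gather}
K_iE_jK_i^{-1}=q^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,
\label{eq:a1}\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\label{eq:a2}\\
\sum_{r=0}^{p}(-1)^r\begin{bmatrix}p\\ r\end{bmatrix}X_i^rX_jX_i^{p-r}=0
\qquad(X=E,F;\ i\neq j;\ p=1-a_{ij}).\label{eq:a3}
\end{gather}
Adjoining the degree operator gives $\UN$.

\begin{lemma}[\cite{KMPY}]\label{l:serre}
Let operators on a vector space satisfy \eqref{eq:a1} and \eqref{eq:a2}. Suppose
that for each $i$ the space is a direct sum of finite-dimensional subspaces
stable under $E_i,F_i,K_i^{\pm1}$. Then \eqref{eq:a3} holds.
\end{lemma}

\begin{proof}
Fix $i\neq j$. The linear maps $\phi$ between two of the summands form a
finite-dimensional $\UU_q(\sll_2)$-module under the adjoint action
\[
E\cdot\phi=[E_i,\phi]K_i^{-1},\quad
F\cdot\phi=F_i\phi-K_i^{-1}\phi K_iF_i,\quad
K\cdot\phi=K_i\phi K_i^{-1}.
\]
Each block of $F_j$ has weight $-a_{ij}$ and is killed by $E$, hence also by
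$F^{1-a_{ij}}$. This is \eqref{eq:a3} for $X=F$. For $X=E$ use the symmetry
$E_k\leftrightarrow F_k$, $K_k\leftrightarrow K_k^{-1}$ of the hypotheses.
\end{proof}

The Weyl group $W$ is a group of bijections of $\Z$, in which the simple
reflection $r_i$ exchanges $i+nN$ with $i+1+nN$ for all $n\in\Z$. More generally,
for $j\not\equiv k\bmod N$ the exchange of $j+nN$ with $k+nN$ for all $n$ is a
reflection in $W$ \cite[\S8.3]{BB}.

An integrable $\UN$-module with finite-dimensional weight spaces, and with
weights bounded above, is a direct sum of irreducible modules $V(\mu)$, and the
characters of these are given by the Weyl--Kac formula
\cite[\S\S6.2, 33.1]{L}, \cite[\S10.4]{K}. In particular, such a module is
determined by its character.

The algebra $H$ has generators $B_n$ $(n\neq0)$ with
$[B_n,B_m]=\delta_{n+m,0}\gamma_n$, where the non-zero constants $\gamma_n$ will
play no role. Its Fock module is $\KK[H_-]=\KK[B_{-1},B_{-2},\dots]$, and $B_n$
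has weight $n\delta$. From now on we fix a dominant integral weight $\Lambda$ of
level $L$. We have
\begin{equation}\label{eq:WK}
\ch\Vt=\frac{\sum_{\sigma\in W}\sgn(\sigma)\,\ee^{\sigma^{-1}(\Lambda+\rho)-\rho}}
{\prod_{j=1}^N\prod_{r\geq1}\bigl(1-\ee^{-\alpha_{j-1}-\dots-\alpha_{j-r}}\bigr)}.
\end{equation}
Indeed, the sums $\alpha_{j-1}+\dots+\alpha_{j-r}$ give each positive real root
once and each $n\delta$ $(n>0)$ exactly $N$ times. Of these $N$ factors, $N-1$
belong to the Weyl--Kac denominator and one to $\KK[H_-]$.

\subsection{Preliminaries on the quantum toroidal algebra}

We use the conventions of \cite[\S5.2]{TU}. The algebra $\tor$ is generated by
central elements $q^{\pm c/2}$, $\mathbf d^{\pm1}$ and by the coefficients of
\begin{gather*}
E_i(z)=\sum_{k\in\Z}E_{i,k}z^{-k},\qquad F_i(z)=\sum_{k\in\Z}F_{i,k}z^{-k},\\
K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{k\geq1}H_{i,\pm k}z^{\mp k}\Bigr),
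\end{gather*}
where $i\in\Z/N\Z$. The horizontal action is that of $E_{i,0},F_{i,0},K_i^{\pm1}$.
The vertical action is generated by the currents with $i\neq0$, and it has level
zero when $q^{c/2}=1$.

We need only modules on which $q^{c/2}=1$ and $\mathbf d$ is the scalar
\[
d=q^{1+2L/N}.
\]
Put $m_{i,i\pm1}=\mp1$, let $m_{ij}=0$ otherwise, and let
$\theta_a(v)=(q^av-1)/(v-q^a)$. On such modules the defining relations say that
the coefficients of all $K_i^\pm(z)$ commute, and that
\begin{align}
K_i^\pm(z)E_j(w)&=\theta_{a_{ij}}(d^{m_{ij}}z/w)\,E_j(w)K_i^\pm(z),\label{eq:KE}\\
K_i^\pm(z)F_j(w)&=\theta_{a_{ij}}(d^{m_{ij}}z/w)^{-1}F_j(w)K_i^\pm(z),\label{eq:KF}\\
[E_i(z),F_j(w)]&=\delta_{ij}\,\delta(z/w)\,
\frac{K_i^+(z)-K_i^-(z)}{q-q^{-1}},\label{eq:EF}
\end{align}
\begin{align}
(d^{m_{ij}}z-q^{a_{ij}}w)E_i(z)E_j(w)&=(q^{a_{ij}}d^{m_{ij}}z-w)E_j(w)E_i(z),
\label{eq:EE}\\
(d^{m_{ij}}z-q^{a_{ij}}w)F_j(w)F_i(z)&=(q^{a_{ij}}d^{m_{ij}}z-w)F_i(z)F_j(w),
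\label{eq:FF}
\end{align}
\begin{multline}\label{eq:S}
\sum_{\pi\in\mathfrak S_p}\sum_{r=0}^p(-1)^r\begin{bmatrix}p\\ r\end{bmatrix}
X_i(z_{\pi(1)})\cdots X_i(z_{\pi(r)})\\
\times X_j(w)\,X_i(z_{\pi(r+1)})\cdots X_i(z_{\pi(p)})=0.
\end{multline}
Here $\delta(z)=\sum_{k\in\Z}z^k$, the rational functions in \eqref{eq:KE} and
\eqref{eq:KF} are expanded in $z^{\mp1}$, and $X,i,j,p$ in \eqref{eq:S} are as in
\eqref{eq:a3}.

\section{The Pattern Space}\label{s:pat}

\subsection{Definition of the pattern space}

Define integers $\lambda_j$ $(j\in\Z)$ by $\lambda_0=0$ and
$\lambda_{j+1}-\lambda_j=\Lambda(h_j)+1$. They increase strictly, and
$\lambda_{j+N}=\lambda_j+N+L$.

\begin{defin}
A \emph{pattern} is a family of integers $l=(l_{ij})$, indexed by the pairs of
integers $i<j$, such that $l_{ij}=\lambda_j$ for $j-i\gg0$ and
\begin{gather}
l_{i+N,j+N}=l_{ij}+N+L,\qquad l_{ij}\leq l_{i-1,j},\label{eq:p1}\\
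l_{ij}<l_{i+1,j+1}.\label{eq:p2}
\end{gather}
Its $i$th \emph{row} is $S_i=\{l_{i,i+1}<l_{i,i+2}<\cdots\}$, and its weight is
\begin{equation}\label{eq:wt}
\wt(l)=\Lambda-\sum_{i=0}^{N-1}n_i\alpha_i,
\end{equation}
where $n_i=\sum_{j>i}(\lambda_j-l_{ij})$. The \emph{pattern space} $\PP$ is the
$\KK$-vector space with a basis vector $\ket l$ of weight $\wt(l)$ for each
pattern $l$.
\end{defin}

\subsection{The character of the pattern space}

\begin{propos}\label{p:char}
We have $\ch\PP=\ch\Vt$.
\end{propos}

\begin{proof}
For $\sigma\in W$, an \emph{array of type} $\sigma$ is a family of integers
$(l_{ij})_{i<j}$ which satisfies \eqref{eq:p1} and has
$l_{ij}=\lambda_{\sigma(j)}$ for $j-i\gg0$. Its rows $S_i$ are multisets. The
largest array of type $\sigma$ is $l^\sigma_{ij}=\lambda_{\sigma(j)}$. Passing from
$l^\sigma$ to $l^{\sigma r_k}$ replaces the element $\lambda_{\sigma(k+1)}$ of
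$S_k$ by $\lambda_{\sigma(k)}$, and does not change $S_i$ for $i\not\equiv k$.
Hence the row $S_i$ of any array arises from $\{\lambda_j\}_{j>i}$ by altering
finitely many elements. Let $n_i$ be their total decrease, and define the weight
by \eqref{eq:wt}. By induction on the length of $\sigma$,
\begin{equation}\label{eq:top}
\begin{split}
\bigl(\sigma^{-1}(\Lambda+\rho)\bigr)(h_i)&=\lambda_{\sigma(i+1)}-\lambda_{\sigma(i)},\\
\wt(l^\sigma)&=\sigma^{-1}(\Lambda+\rho)-\rho.
\end{split}
\end{equation}
Indeed, under $\sigma\mapsto\sigma r_k$ both sides of the first equality decrease by
$(\lambda_{\sigma(k+1)}-\lambda_{\sigma(k)})a_{ik}$, and both sides of the second by
$(\lambda_{\sigma(k+1)}-\lambda_{\sigma(k)})\alpha_k$.

An array of type $\sigma$ amounts to $N$ arbitrary partitions
$(\lambda_{\sigma(j)}-l_{j-r,j})_{r\geq1}$, $1\leq j\leq N$. A column of height $r$
in the $j$th partition lowers the weight by $\alpha_{j-1}+\dots+\alpha_{j-r}$. So
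\eqref{eq:WK} reads
\[
\ch\Vt=\sum_{\sigma\in W}\sgn(\sigma)\sum_{l\text{ of type }\sigma}\ee^{\wt(l)},
\]
with finitely many terms of each weight. It remains to cancel the arrays which
are not patterns.

Draw an array as a family of paths $\Gamma_j$ $(j\in\Z)$ through points
$(i,x)\in\Z^2$, with steps $(0,1)$ and $(-1,0)$. For $i<j$, the path $\Gamma_j$
runs along the line $\{i\}\times\Z$ from $x=l_{i+1,j}$ to $x=l_{ij}$, where
$l_{jj}=-\infty$. Arrays of type $\sigma$ correspond in this way to all families
with $\Gamma_{j+N}=\Gamma_j+(N,N+L)$ in which $\Gamma_j$ begins with a ray of the
line $i=j-1$ and ends with a ray of the line $x=\lambda_{\sigma(j)}$. The row $S_i$
records where the paths leave the line $\{i\}\times\Z$. Thus the weight depends only
on the multiset of edges used.

Condition \eqref{eq:p2} says that $\Gamma_j$ lies strictly to the left of
$\Gamma_{j+1}$ on each line $\{i\}\times\Z$ with $i<j$, so the paths of a pattern
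are disjoint. Conversely, let the paths be disjoint. Then $\Gamma_j$ lies to the
left of $\Gamma_{j+1}$ for $i=j-1$, where it comes from $-\infty$, and it must
remain there as $i$ decreases. So \eqref{eq:p2} holds and
$\lambda_{\sigma(j)}<\lambda_{\sigma(j+1)}$. By \eqref{eq:top} the weight
$\sigma^{-1}(\Lambda+\rho)$ is dominant, whence $\sigma=1$ and the array is a
pattern.

Suppose now that some paths meet. The function $\tau(i,x)=Nx-(N+L)i$ is invariant
under translation by $(N,N+L)$ and increases strictly along each path. It is bounded
below on the meeting points, because for $\tau\ll0$ every path is on its initial
ray. Among the meeting points with $0\leq i<N$ choose the one with least $\tau$, and
then with least $i$. Exactly two paths $\Gamma_j,\Gamma_k$ pass through it, since two
paths entering by the same edge would have met earlier. Moreover
$j\not\equiv k\bmod N$: a path takes each value of $\tau$ at most once, so it
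misses its own translates.

Exchange the tails of $\Gamma_j$ and $\Gamma_k$ after this point, and do the same
for all their translates. This preserves the multiset of edges, and with it the
weight and the chosen point. It is therefore an involution. It multiplies
$\sigma$ by a reflection, so the terms which it pairs cancel.
\end{proof}

\subsection{Raising and lowering of patterns}

A \emph{site} is a pair $b=(i,s)\in\Z^2$ taken modulo $(N,N+L)$. Its
\emph{colour} is $i\bmod N$. Since $d^N=q^{N+2L}$, the number
\[
u_b=(qd)^{-i}q^{2s}
\]
depends only on the site. This is the one place where the value of $d$ matters.

We say that a pattern $l$ can be \emph{raised} at $b$ if $s\in S_i$, and adding $1$
to this entry and to its periodic copies gives a pattern. That pattern is denoted
by $l+b$, and we say that it can be \emph{lowered} at $b$. Its weight is
$\wt(l)+\alpha_i$.

\begin{lemma}\label{l:moves}
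Let $l$ be a pattern and let $b=(i,s)$.
\begin{enumerate}
\item[(i)] $l$ can be raised (respectively, lowered) at $b$ if and only if
$s\in S_i$ (respectively, $s+1\in S_i$), $s\notin S_{i-1}$ and $s+1\notin S_{i+1}$.
\item[(ii)] If $S_i$ contains both $s$ and $s+1$, then $s\in S_{i-1}$ and
$s+1\in S_{i+1}$.
\item[(iii)] If $l$ can be raised at each of two distinct sites, then it can be
raised at both, in either order. The same is true for lowering.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities which involve $l_{ij}$ are
\begin{equation}\label{eq:ineq}
l_{i-1,j-1}<l_{ij}\leq l_{i-1,j},\qquad l_{i+1,j}\leq l_{ij}<l_{i+1,j+1},
\end{equation}
where again $l_{jj}=-\infty$. The bounds are consecutive elements of $S_{i-1}$ and
of $S_{i+1}$. So $l_{ij}$ is prevented from passing between $s$ and $s+1$ exactly
when $s\in S_{i-1}$ or $s+1\in S_{i+1}$, which is (i). If $l_{ij}=s$ and
$l_{i,j+1}=s+1$, then \eqref{eq:ineq} forces $l_{i-1,j}=s$ and $l_{i+1,j+1}=s+1$,
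which is (ii). Part (iii) holds because the entrywise maximum and minimum of two
patterns are patterns.
\end{proof}

Four patterns $l$, $l+b$, $l+c$, $l+b+c$ as in (iii) will be called a
\emph{square}.

\section{The actions of the quantum toroidal algebra on the pattern space and on
irreducible integrable modules}\label{s:act}

\subsection{The rational functions of a pattern}

To a pattern $l$ and $i\in\Z$ we attach the following rational functions of $q^x$:
\begin{gather*}
P_i(x)=[x-l_{i-1,i}]\prod_{j>i}\frac{[x-l_{i-1,j}]}{[x-l_{ij}]},\\
Q_i(x)=\frac1{P_{i+1}(x+1)},\qquad \Psi_i(x)=P_i(x)Q_i(x).
\end{gather*}
Almost all factors in the product are $1$, and $P_{i+N}(x+N+L)=P_i(x)$. If $G$ has
at most a simple pole at $q^x=q^s$, we write $\res_sG$ for the value of
$[x-s]G(x)$ there.

Whenever a site $(j,t)$ is considered together with an index $i$, we choose its
representative so that $|i-j|$ is minimal. As $N\geq3$, raising at this site alters
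at most one of the rows $S_{i-1},S_i,S_{i+1}$. Put
\[
\zeta_{ii}(y)=\frac{[y]}{[y-1]},\qquad \zeta_{i,i-1}(y)=\frac{[y-1]}{[y]},\qquad
\zeta_{ij}(y)=1\quad(j\neq i,i-1).
\]

\begin{lemma}\label{l:psi}
\mbox{}
\begin{enumerate}
\item[(i)] $\Psi_i$ is a rational function of $z=(qd)^{-i}q^{2x}$, and as such depends
only on $i\bmod N$. Its values at $z=\infty$ and $z=0$ are $q^{\wt(l)(h_i)}$ and
$q^{-\wt(l)(h_i)}$.
\item[(ii)] The poles of $\Psi_i$ are simple. They are the points $z=u_b$, where
$b$ is a site of colour $i$ at which $l$ can be raised or lowered.
\item[(iii)] Raising $l$ at $c=(j,t)$ multiplies $P_i(x)$ by $\zeta_{ij}(x-t)$ and
divides $Q_i(x)$ by $\zeta_{ji}(t-x)$. It multiplies $\Psi_i$ by
\begin{equation}\label{eq:theta}
\zeta_{ij}(x-t)/\zeta_{ji}(t-x)=\theta_{a_{ij}}(d^{m_{ij}}z/u_c).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $\Psi_i$ is a finite product of ratios
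\[
\frac{[x-k]}{[x-k']}=q^{k'-k}\,\frac{q^{2x}-q^{2k}}{q^{2x}-q^{2k'}},
\]
with values $q^{k'-k}$ at $\infty$ and $q^{k-k'}$ at $0$. For the pattern
$l_{ij}=\lambda_j$ it equals $[x-\lambda_i]/[x+1-\lambda_{i+1}]$. In general,
therefore, the sum of the differences $k'-k$ is
$\Lambda(h_i)-2n_i+n_{i-1}+n_{i+1}=\wt(l)(h_i)$. Both $\Psi_i(x)$ and $z$ are
unchanged when $(i,x)$ is shifted by $(N,N+L)$.

(ii) A pole can occur only at an integer $x=s$. With $\mathbf 1$ denoting the
indicator, its order is
\[
\mathbf 1(s\in S_i)+\mathbf 1(s+1\in S_i)-\mathbf 1(s\in S_{i-1})
-\mathbf 1(s+1\in S_{i+1}).
\]
Now apply Lemma~\ref{l:moves}(i),(ii).

(iii) Let $y=x-t$. The rule for $P_i$ is read off from the definition. The rule for
$Q_i$ follows, since $\zeta_{i+1,j}(y+1)=\zeta_{ji}(-y)$. For $j=i,\,i-1,\,i+1$ we have
$d^{m_{ij}}z/u_c=q^{2y+j-i}$, and both sides of \eqref{eq:theta} equal
\[
\frac{[y+1]}{[y-1]},\qquad\frac{[y-1]}{[y]},\qquad\frac{[y]}{[y+1]}
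\]
respectively. For other $j$ both sides are $1$.
\end{proof}

\subsection{The raising and lowering operators}

Suppose that $l$ can be raised at $b=(i,s)$. Using the functions of the lower
pattern $l$, put
\[
\ep_b(l)=\res_sP_i,\qquad \ph_b(l)=-Q_i(s).
\]
Both are finite and non-zero, because $s\in S_i\setminus S_{i-1}$ and
$s+1\notin S_i\cup S_{i+1}$. Define operators $e_b,f_b$ on $\PP$ by
\[
e_b\ket l=\ep_b(l)\ket{l+b},\qquad f_b\ket{l+b}=\ph_b(l)\ket l,
\]
and by zero on the patterns which cannot be raised, respectively lowered, at $b$.

\begin{propos}\label{p:ef}
Let $b=(i,s)$ and $c=(j,t)$ be sites, and put $a=a_{ij}$, $v=d^{m_{ij}}u_b/u_c$. Then
\begin{gather}
[e_b,f_c]\ket l=\delta_{bc}\,(\res_s\Psi_i)\ket l,\label{eq:ef}\\
(v-q^a)\,e_be_c=(q^av-1)\,e_ce_b,\qquad
(v-q^a)\,f_cf_b=(q^av-1)\,f_bf_c.\label{eq:ee}
\end{gather}
\end{propos}

\begin{proof}
On a square, Lemma~\ref{l:psi}(iii) gives
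\begin{equation}\label{eq:sq}
\begin{aligned}
\ep_b(l+c)&=\xi\,\ep_b(l),&\qquad \ph_c(l+b)&=\xi^{-1}\ph_c(l),\\
\ep_c(l+b)&=\eta\,\ep_c(l),&\qquad \ph_b(l+c)&=\eta^{-1}\ph_b(l),
\end{aligned}
\end{equation}
where $\xi=\zeta_{ij}(s-t)$ and $\eta=\zeta_{ji}(t-s)$. These two numbers are finite
and non-zero, since all the coefficients are, and $\xi/\eta=\theta_a(v)$.

Let $b\neq c$. By Lemma~\ref{l:moves}(iii), both $e_bf_c$ and $f_ce_b$ kill every
basis vector other than the corners $\ket{l+c}$ of squares. On these they agree by
the first line of \eqref{eq:sq}.

Let $b=c$. No pattern can be both raised and lowered at $b$. If $l$ can be raised
there, then $[e_b,f_b]$ acts on $\ket l$ by $-\ep_b(l)\ph_b(l)=\res_s\Psi_i$. On
passing to $l+b$ this eigenvalue changes sign, and so does the residue, because
$\theta_2(1)=-1$. On the remaining patterns both sides of \eqref{eq:ef} vanish, by
Lemma~\ref{l:psi}(ii). This proves \eqref{eq:ef}.

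The matrix elements of $e_be_c$ and $f_cf_b$ come from chains of patterns $l$, $l+c$,
$l+c+b$, and those of $e_ce_b$ and $f_bf_c$ from chains $l$, $l+b$, $l+b+c$. For two
chains which form a square, \eqref{eq:ee} follows from \eqref{eq:sq}. Suppose that
a chain $l$, $l+c$, $l+c+b$ is not part of a square. Then $l$ cannot be raised at $b$,
so raising at $c$ has brought about one of the three conditions of
Lemma~\ref{l:moves}(i). Hence
\[
c=(i,s-1),\qquad c=(i-1,s),\qquad\text{or}\qquad c=(i+1,s+1).
\]
In each case $v=q^{2(s-t)+j-i}=q^a$, and the chain contributes zero to
\eqref{eq:ee}. Exchanging $b$ and $c$ inverts $v$. So $q^av=1$ for a chain $l$, $l+b$,
$l+b+c$ which is not part of a square, and it also contributes zero.
\end{proof}

\subsection{The action on the pattern space}

Let $K_i^+(z)$ and $K_i^-(z)$ multiply $\ket l$ by the expansions of $\Psi_i$ at
$z=\infty$ and $z=0$. Put
\[
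E_i(z)=\sum_b\delta(u_b/z)\,e_b,\qquad F_i(z)=\sum_b\delta(u_b/z)\,f_b,
\]
where $b$ runs over the sites of colour $i$. By Lemma~\ref{l:psi}(ii), only finitely
many terms act on each vector.

\begin{propos}\label{p:act}
These formulas define an action of $\tor$ on $\PP$ with $q^{c/2}=1$ and
$\mathbf d=d$. The horizontal action is integrable.
\end{propos}

\begin{proof}
The currents $K_i^\pm(z)$ are diagonal, and their constant terms are mutually
inverse by Lemma~\ref{l:psi}(i). Relations \eqref{eq:KE} and \eqref{eq:KF} follow from
\eqref{eq:theta}, while \eqref{eq:EE} and \eqref{eq:FF} follow from \eqref{eq:ee}. For
$b=(i,s)$ we have $[x-s]=q^{s-x}(z/u_b-1)/(q-q^{-1})$. So the partial fraction
decomposition of $\Psi_i$ is
\[
\Psi_i=q^{\wt(l)(h_i)}+(q-q^{-1})\sum_{b=(i,s)}\frac{\res_s\Psi_i}{z/u_b-1}.
\]
The expansion of $1/(z/u_b-1)$ at $\infty$ minus its expansion at $0$ is
$\delta(u_b/z)$. Together with \eqref{eq:ef} this gives \eqref{eq:EF}.

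In particular, $E_{i,0}=\sum_b e_b$, $F_{i,0}=\sum_b f_b$ and $K_i$ satisfy
\eqref{eq:a1} and \eqref{eq:a2}. Fix $i$, and fix all rows with index not congruent
to $i$. By \eqref{eq:ineq}, each $l_{ij}$ can then take finitely many values, and only
the value $\lambda_j$ when $j$ is large. Thus $\PP$ is a direct sum of
finite-dimensional subspaces stable under $E_{i,0},F_{i,0},K_i^{\pm1}$. By
Lemma~\ref{l:serre} the zero modes satisfy \eqref{eq:a3}, and they define an
integrable action of $\UNp$.

Finally, consider a matrix element of the left-hand side of \eqref{eq:S} between two
patterns. All chains of raisings from one of them to the other use the same multiset
of sites, since an entry of $S_k$ can go from $s$ to $s'$ only through the sites
$(k,s),\dots,(k,s'-1)$. Let this multiset consist of $b_1,\dots,b_p$ of colour $i$ and
$c$ of colour $j$; otherwise the matrix element is zero. After the sum over $\pi$,
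every chain carries the same factor
\[
\delta(u_c/w)\sum_{\pi\in\mathfrak S_p}\prod_{k=1}^p\delta(u_{b_k}/z_{\pi(k)}).
\]
The matrix element is therefore this factor times the corresponding matrix element
of the left-hand side of \eqref{eq:a3} for the zero modes, and the latter is zero.
\end{proof}

\subsection{The action on irreducible integrable highest weight modules}

By Proposition~\ref{p:act} and Lemma~\ref{l:psi}(i), the horizontal action and the
grading \eqref{eq:wt} make $\PP$ an integrable $\UN$-module. Its character is that
of $\Vt$ by Proposition~\ref{p:char}. Hence, by Section~\ref{s:aff}, there is an
isomorphism of $\UN$-modules $\PP\cong\Vt$. Transporting the action of $\tor$ along
it, we obtain the theorem of Takemura and Uglov.

\begin{theor}\label{t:main}
Let $N\geq3$, and let $\Lambda$ be any dominant integral weight of $\UN$, of level
$L$. There is an action of $\tor$ on the irreducible $\Ugl$-module
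$\Vt=\KK[H_-]\otimes V(\Lambda)$ with the following properties.
\begin{enumerate}
\item[(i)] The horizontal action is the standard level $L$ action of $\UNp$ on the
factor $V(\Lambda)$.
\item[(ii)] The vertical action has level zero, and $\mathbf d$ acts by
$q^{1+2L/N}$.
\item[(iii)] The operators $E_{i,k}$, $F_{i,k}$, $H_{i,k}$ have weights $\alpha_i$,
$-\alpha_i$, $0$. In particular, the vertical action preserves the degree.
\end{enumerate}
\end{theor}

\end{document}
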